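\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\pfbegin}{{\em Proof:}\;}
\newcommand{\pfend}{$\Box$ \medskip}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ga}{{\mathfrak{a}}}
\newcommand{\barF}{{\overline{F}}}
\newcommand{\barA}{{\overline{\A}}}
\newcommand{\barb}{\overline{b}}
\newcommand{\bbeta}{\overline{\beta}}
\newcommand{\bOmega}{\overline{\Omega}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\corr}{\operatorname{cor}}
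\newcommand{\infl}{\operatorname{inf}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\glob}{{\operatorname{glob}}}
\newcommand{\alg}{{\operatorname{alg}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Cocycles for Kottwitz cohomology over the algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a linear algebraic group $G$ over a number field $F$, Kottwitz \cite{kot} defined a set $B(F,G)$. It is a direct limit, over finite Galois extensions $E/F$, of the algebraic cohomology of certain extensions $\cE_3(E/F)$ of $\Gal(E/F)$. Sempliner and Taylor \cite{st} gave a meaning to the cocycles behind these classes, for one field $E$ at a time. In this paper we do the same for all $E$ at once, and find that the theory becomes simpler.

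Their starting point is that the global extension, the product of the local extensions and the adelic localization map between them form a diagram without automorphisms. The isomorphism classes of such diagrams make up a set $\cH(E/F)$, which is homogeneous under the $\A_E$-points of a protorus $T_{2,E}$. Three kinds of choice enter their theory.
\begin{enumerate}
\item One chooses $\ga_E\in\cH(E/F)$. They knew of no preferred element.
\item To pass from $E$ to a larger field $D$ one chooses an element $t\in T_{2,E}(\A_D)$ relating $\ga_E$ to $\ga_D$. The resulting inflation map commutes with localization only up to a twist by $t$.
\item To define their elements $\barb_{\ga^+,v,\mu,\tau}$, which generalize the cocycle of the Taniyama group, one chooses in addition `complete rigidification data'. These compare the diagram with the Weil group.
\end{enumerate}

We will remove the second and third choices and prove that the first cannot be removed. We define a set $\cH(\barF/F)$ of rigid diagrams of extensions of $\Gal(\barF/F)$, with a localization map defined over $\A_F\otimes_F\barF$, and we show that it is non-empty and homogeneous. One element $\ga$ provides cocycles and their localizations for all $G$, over $F$ and over all its finite extensions. It also determines analogues of the elements $\barb$ for all tori, with no rigidification data: they are the unique solutions of a simple equation that are functorial in the torus. They are defined for any two places of $\barF$, whereas in \cite{st} both places lie above the same place of $F$. In the other direction, we show that $\Gal(E/F)$ acts freely on $\cH(E/F)$, and that at finite level one can never take $t=1$.

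None of this is a formal passage to the limit. The obvious limit of the sets of \cite{st} is empty (theorem \ref{thmD}). Moreover the arguments of \cite{st} rest on the vanishing of several groups $H^1$, and this fails in the limit: for the local extension at a finite place $v$ one gets $\varprojlim^1(F_v^\times,\,x\mapsto x^N)=\widehat{\Z}/\Z$. The main difficulty is existence. The transition maps involve arbitrarily high powers, and the ideles of $\barF$ are not divisible. We overcome this with a completeness property of the Galois invariant ideles modulo powers (lemma \ref{key}).

Several parts of the picture are known. The extension $\cE_3$ by itself has been constructed at infinite level by Kaletha and Ta\"ibi \cite{kt}, with localization maps at individual places, and as an fpqc gerbe by Iakovenko \cite{iak}. Ta\"ibi (theorem 4.4.2 of \cite{tai}) constructed finite level Tate cocycles along a tower of fields that are compatible under Akizuki--Witt maps. Clausen \cite{cla} observed that global Kottwitz gerbes with their local compatibilities amount to global Weil groupoids with theirs. The closest precedent for our adelic statement is the quasi-motivic gerb of Langlands and Rapoport \cite{lr} and Reimann (appendix B of \cite{rei}). Its kernel involves only the places $p$ and $\infty$ of $\Q$, and it comes with an adelic splitting away from them. Milne \cite{mil} stressed the role of $\varprojlim^1$ in that setting. Our use of compactness in section \ref{trans} is borrowed from section 1 of \cite{mil} and from the classical proof of the uniqueness of the Weil group.

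In section 2 we state our results precisely. In section 3 we recall the finite level theory and prove some lemmas about ideles. In section 4 we construct and classify the absolute diagrams, and in section 5 we discuss their algebraic cocycles. Section 6 concerns the special elements. Finally section 7 contains the impossibility results.

\section{Summary of results}

\subsection{Extensions of the absolute Galois group}\label{defs}

Let $F$ be a number field and $\Gamma=\Gal(\barF/F)$. Unless we say otherwise, $D$ and $E$ will be finite Galois extensions of $F$ in $\barF$. Put
\[ \barA=\A_F\otimes_F\barF,\qquad I=\barA^\times,\qquad C=I/\barF^\times,\qquad C_K=\A_K^\times/K^\times. \]
If $w$ is a place of a number field inside $\barF$, then $I_w\subset I$ will denote the group of ideles that equal $1$ away from $w$. We write $V_E$ for the set of places of $E$, and $V_{E,S}$ for the set of those above $S\subset V_F$.

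As in \cite{st}, $T_{2,E}$ and $T_{3,E}$ are the protori over $F$ whose character groups are $\Z[V_E]$ and its degree zero part $\Z[V_E]_0$. For $D\supset E$ the map
\[ \Z[V_E]\lra\Z[V_D],\qquad w\longmapsto\sum_{u|w}[D_u:E_w]\,u \]
induces maps $\eta=\eta_{D/E}:T_{i,D}\ra T_{i,E}$. We set $T_i=\varprojlim_E T_{i,E}$.

By a {\em level} we mean a pair $\lambda=(E,S)$, where $S\subset V_F$ is finite and has at least two elements. Let $T_{2,\lambda}$ and $T_{3,\lambda}$ be the tori with character groups $\Z[V_{E,S}]$ and $\Z[V_{E,S}]_0$. We have discrete $\Gamma$-modules
\[ J_\lambda=T_{2,\lambda}(\barA)=\prod_{w\in V_{E,S}}I,\qquad L_\lambda=\prod_{w\in V_{E,S}}I_w\subset J_\lambda, \]
\[ M_\lambda=\{(x_w)\in J_\lambda:\ \text{all the } x_w \text{ have the same image in } C\}. \]
They form inverse systems. We denote the limits, with their inverse limit topologies, by $J=T_2(\barA)$, $L$ and $M$. There are canonical classes $[\alpha^\loc_\lambda]\in H^2(\Gamma,L_\lambda)$ and $[\alpha^\glob_\lambda]\in H^2(\Gamma,M_\lambda)$. (See section \ref{finite}.)

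For a $1$-cochain $\beta$ write $d\beta(\sigma,\tau)=\beta(\sigma)\,{}^\sigma\beta(\tau)/\beta(\sigma\tau)$ and $({}^t\beta)(\sigma)=\beta(\sigma)\,t/{}^\sigma t$. Let $\cZ(\barF/F)$ be the set of triples $(\alpha^\glob,\alpha^\loc,\beta)$ in which
\begin{itemize}
\item $\alpha^\glob:\Gamma^2\ra M$ and $\alpha^\loc:\Gamma^2\ra L$ are continuous cocycles that represent the canonical classes at every level, and
\item $\beta:\Gamma\ra J$ is continuous and $d\beta=\alpha^\loc/\alpha^\glob$.
\end{itemize}
Let $\cB(\barF/F)$ be the group of pairs of continuous maps $\gamma^\glob:\Gamma\ra M$ and $\gamma^\loc:\Gamma\ra L$. Such a pair sends a triple to
\[ (\alpha^\glob/d\gamma^\glob,\ \alpha^\loc/d\gamma^\loc,\ \gamma^\glob\beta/\gamma^\loc). \]
We denote the set of orbits by $\cH(\barF/F)$. The group $T_2(\barA)$ acts on it through $\beta\mapsto{}^t\beta$.

A triple defines topological extensions $\cE^\glob$ and $\cE^\loc$ of $\Gamma$ by $M$ and $L$, with continuous sections $e^\glob$ and $e^\loc$ whose factor sets are $\alpha^\glob$ and $\alpha^\loc$. Let $\cE_3$ and $\cE_2$ be their pushouts along $M\ra T_3(\barF)$ and $L\ra J$. We obtain a diagram
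\begin{equation}\label{diag}
\cE_3\longleftarrow\cE^\glob\stackrel{\loc}{\lra}\cE_2\longleftarrow\cE^\loc,\qquad \loc(e^\glob(\sigma))=\beta(\sigma)^{-1}e^\loc(\sigma).
\end{equation}

\begin{thm}\label{thmA}
\begin{enumerate}
\item The set $\cH(\barF/F)$ is non-empty, and $T_2(\barA)$ acts transitively on it.
\item The diagram of extensions (\ref{diag}) has no non-trivial automorphisms. Up to unique isomorphism it depends only on the class $\ga\in\cH(\barF/F)$ of the triple.
\item The stabilizer of $\ga$ in $T_2(\barA)$ contains $LM$. Its quotient by $LM$ is isomorphic to $P/\Hom(\Q,C_F)$, where $P$ is a compact connected group, described in section \ref{trans}.
\item For any finite extension $K/F$ in $\barF$, restriction of cochains gives a map $\cH(\barF/F)\ra\cH(\barF/K)$.
\end{enumerate}
\end{thm}

In particular a single choice over $\Q$ serves for every number field.

\subsection{Algebraic cocycles}

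Fix $\ga\in\cH(\barF/F)$ and a linear algebraic group $G/F$, and give $G(\barF)$ and $G(\barA)$ the discrete topology. Let $Z^1_\alg(\cE_{3,\ga},G(\barF))$ be the set of continuous cocycles $\phi$ that are given on $T_3(\barF)$ by an algebraic homomorphism $\nu_\phi:T_3\ra G$ over $\barF$. Let $Z^1_\alg(\cE^\loc_\ga,G(\barA))$ be the set of continuous cocycles whose restriction to $L$ factors through some $L_{E,S}$ as $\prod_w\nu_w$, with $\nu_w$ a cocharacter of $G$ over $\barF\otimes_EE_w$. Pushing $\phi$ out to $\cE_2$ and restricting to $\cE^\loc$ gives a map $\loc_\ga$ from the first set to the second. Explicitly
\[ (\loc_\ga\phi)(l\,e^\loc(\sigma))=\nu_\phi(l\beta(\sigma))\,\phi(e^\glob(\sigma))\qquad(l\in L). \]

\begin{thm}\label{thmB}
The quotients of these two sets by $G(\barF)$ and $G(\barA)$ are Kottwitz's set $B(F,G)$ and its adelic analogue $B^\loc(F,G)$ from \cite{st}, and $\loc_\ga$ induces the usual localization map. An element $t\in T_2(\barA)$ induces bijections $z_t$ from the cocycles for $\ga$ to the cocycles for ${}^t\ga$, and
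\[ \loc_{{}^t\ga}(z_t\phi)={}^{\nu_\phi(t)}z_t(\loc_\ga\phi). \]
\end{thm}

\subsection{Special elements}\label{sumb}

Fix a finite non-empty set $S\subset V_F$. Put $F_S=\prod_{v\in S}F_v$ and $\barA_S=F_S\otimes_F\barF$. For a torus $T/F$ set
\[ \Omega_S(T)=T(\barA)/T(\barF)T(\barA_S). \]
Let $\bOmega_S(T)$ be the quotient of $\Omega_S(T)$ by the image of the closure of $T(F)T(F_\infty)^0T(F_S)$ in $T(\A_F)$. As $\Gamma$ fixes this image, $b/{}^\sigma b$ is a well defined element of $\Omega_S(T)$ for $b\in\bOmega_S(T)$ and $\sigma\in\Gamma$.

Let $\Z[V_{\barF,S}]_0$ be the degree zero part of the free abelian group on the places of $\barF$ above $S$, and let $\xi\in X_*(T)\otimes\Z[V_{\barF,S}]_0$. If $E$ splits $T$, then restricting places to $E$ turns $\xi$ into a homomorphism $\xi_E:T_{3,E}\ra T$ over $E$. We put
\[ \nu_\xi=\prod_{g\in\Gal(E/F)}{}^g\xi_E:\ T_3\lra T. \]
This is defined over $F$. It does not depend on $E$, because for a place $u$ of $D$ above $w\in V_E$ the sum $\sum_{h\in\Gal(D/E)}hu$ is the image of $w$ in $\Z[V_D]$.

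\begin{thm}\label{thmC}
Let $\ga\in\cH(\barF/F)$ be the class of $(\alpha^\glob,\alpha^\loc,\beta)$. There is a unique family of homomorphisms
\[ b_\ga:X_*(T)\otimes\Z[V_{\barF,S}]_0\lra\bOmega_S(T), \]
functorial in the torus $T/F$, such that for all $\xi$ and all $\sigma\in\Gamma$
\begin{equation}\label{star}
b_\ga(\xi)/{}^\sigma b_\ga(\xi)=\nu_\xi(\beta(\sigma))\quad\text{in }\Omega_S(T).
\end{equation}
It has the following properties.
\begin{enumerate}
\item $b_\ga({}^\sigma\xi)=b_\ga(\xi)$ for $\sigma\in\Gamma$, and $b_{{}^t\ga}(\xi)=b_\ga(\xi)\nu_\xi(t)$ for $t\in T_2(\barA)$.
\item Let $b\in T(\barA)$ lift $b_\ga(\xi)$. There is a unique $\phi\in Z^1_\alg(\cE_{3,\ga},T(\barF))$ with $\nu_\phi=\nu_\xi$ such that $\loc_\ga\phi={}^b\psi$ for a cocycle $\psi$ valued in $T(\barA_S)$. Its class in $B(F,T)$ is $\corr(\xi_E)$.
\item Suppose that $E$ splits $T$, that $\sigma\in\Gal(\barF/E)$, and that $a\in\A_E^\times$ has Artin symbol $\sigma|_{E^{\rm ab}}$. Then
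\[ b_\ga(\mu\otimes(u-\sigma u))=\prod_{g\in\Gal(E/F)}{}^g(\mu(a)). \]
\item Let $\ga_E^+\in\cH(E/F)^+$ be a rigidified datum in the sense of \cite{st}. Then there is an $s\in T_{3,E}(\barA)$ with the following property. Take any torus $T$ split by $E$, any $v\in V_F$, $\mu\in X_*(T)(\overline{F_v})$ and $\tau\in\Aut(\overline{F_v}/F)$, and any $F$-linear $\rho:\barF\into\overline{F_v}$. Put $\xi={}^{\rho^{-1}}\mu\otimes(u(\rho)-u(\tau\rho))$, where $u(\rho)$ is the place induced by $\rho$. Then
\[ b_\ga(\xi)=\barb_{\ga_E^+,v,\mu,\tau}\,\nu_\xi(s)\quad\text{in }\bOmega_{\{v\}}(T). \]
\end{enumerate}
\end{thm}

When $v$ is archimedean, which is the case relevant to the Taniyama group and to Shimura varieties, the group in which $\barb_{\ga_E^+,v,\mu,\tau}$ is defined embeds in $\bOmega_{\{v\}}(T)$. When $v$ is finite our quotient is coarser, because we include $T(F_v)$ in the closure. Some such closure is forced by part (3). Indeed for $F=\Q$ and $T=\G_m$ we must kill the whole decomposition group at $p$ in $\Gal(\Q^{\rm ab}/\Q)$, and the image of $\Q_p^\times$ is only dense in it.

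\subsection{The Galois action}

Galois groups act by transport of structure on $\cH(\barF/F)$ and on the sets $\cH(E/F)_D$ of \cite{st}, whose definition is recalled in section \ref{finite}.

\begin{thm}\label{thmD}
\begin{enumerate}
\item If $\ga\in\cH(E/F)_D$ and $\sigma\in\Gal(D/F)$ fixes $\eta_{E/F,*}\ga\in\cH(F/F)_D$, then $\sigma|_E=1$. In particular $\Gal(E/F)$ acts freely on $\cH(E/F)$.
\item If $D\supsetneq E$, then $\eta_{D/E,*}\ga_D\neq\infl_{D/E}\ga_E$ for all $\ga_D\in\cH(D/F)$ and $\ga_E\in\cH(E/F)$. Moreover $\varprojlim_E\varinjlim_D\cH(E/F)_D$ is empty.
\item No element of $\cH(\barF/F)$ is fixed by an open subgroup of $\Gamma$.
\end{enumerate}
\end{thm}

A preferred element of $\cH(E/F)$ or of $\cH(\barF/F)$, meaning one compatible with isomorphisms of field extensions, would be a fixed point. So there is none, except when $E=F$. We do not know whether $\Gamma$ acts freely on $\cH(\barF/F)$. Part (2) is consistent with theorem \ref{thmA}, because the field of definition of an absolute triple at level $(E,S)$ may grow with $S$.

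\section{Algebraic background}

\subsection{Notations}

For a number field $K\subset\barF$ we write $\Gamma_K=\Gal(\barF/K)$, and for a place $u$ of $\barF$ we write $\Gamma_u$ for its stabilizer in $\Gamma$. For finite $S\subset V_F$ we put $I_S=\prod_{v\in S}I_v$. It meets $\barF^\times$ trivially, so we also regard it as a subgroup of $C$. For $K\supset F$ the group $H^1(\Gamma_K,-)$ vanishes on $\barF^\times$, $I$, $I_S$ and $C$. Hence
\[ C^{\Gamma_K}=C_K,\qquad (C/I_S)^{\Gamma_K}=C_K/K_S^\times. \]
We write $A^N$ for the group of $N$-th powers in an abelian group $A$.

Canonical classes and Artin maps are normalized together by means of Weil groups, as in \cite{tate} and \cite{st}. Thus, if $\alpha$ represents the canonical class in $H^2(\Gal(D/E),C_D)$, we have Nakayama's formula:
\begin{equation}\label{nak}
\prod_{h\in\Gal(D/E)}\alpha(h,\sigma)\ \text{ lies in $C_E$ and has Artin symbol $\sigma$ on $D\cap E^{\rm ab}$.}
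\end{equation}
(The product is the transfer to $C_D$ of a lift of $\sigma$ to the Weil group of $D/E$.)

\subsection{The finite level theory}\label{finite}

We recall what we need from section 6 of \cite{st}. For $D\supset E$ let $\cE^\loc(E/F)^0_D$ and $\cE^\glob(E/F)^0_D$ be the subgroups of $T_{2,E}(\A_D)$ defined like $L_\lambda$ and $M_\lambda$, but using all places of $E$ and with $D$ in place of $\barF$. These $\Gal(D/F)$-modules carry canonical classes $[\alpha^\loc]$ and $[\alpha^\glob]$ in $H^2$, which go back to Tate \cite{tate66}. They are characterized by the following properties.
\begin{itemize}
\item For places $u|w|v$ of $D\supset E\supset F$, the image of $[\alpha^\loc]$ in $H^2(\Gal(D_u/F_v),D_u^\times)$ is the inflation of the canonical class of $E_w/F_v$. So it has order $[E_w:F_v]$.
\item The image of $[\alpha^\glob]$ in $H^2(\Gal(D/F),C_D)$ is the inflation of the canonical class of $E/F$.
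\item The two classes have the same image in $H^2(\Gal(D/F),T_{2,E}(\A_D))$.
\end{itemize}
They are compatible with inflation in $D$ and with the maps $\eta$. Their images at level $\lambda$ are by definition $[\alpha_\lambda^\loc]$ and $[\alpha_\lambda^\glob]$.

Applying the definitions of section \ref{defs} to these $\Gal(D/F)$-modules gives a non-empty set $\cH(E/F)_D$ with a transitive action of $T_{2,E}(\A_D)$. One puts $\cH(E/F)=\cH(E/F)_E$. Inflation of cochains and composition with $\eta$ give maps $\infl$ and $\eta_*$ between these sets. For instance $\infl_{D/E}$ maps $\cH(E/F)$ to $\cH(E/F)_D$, and $\eta_{D/E,*}$ maps $\cH(D/F)$ to $\cH(E/F)_D$.

\subsection{Some lemmas on ideles}

\begin{lem}\label{div}
The groups $I_w$ and $I_S$, and the torsion subgroup of $I$, are divisible.
\end{lem}

\pfbegin
An element of $I_w$ or $I_S$ is an idele of some number field $K$ supported at finitely many places. By weak approximation it agrees at these places, modulo $N$-th powers, with some $\gamma\in K^\times$. So it becomes an $N$-th power over $K(\gamma^{1/N})$. An idele of $K$ killed by $m$ has an $N$-th root over $K(\mu_{mN})$ all of whose components lie in $\mu_{mN}$.
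\pfend

\begin{lem}\label{key}
Let $K\subset\barF$ be a totally imaginary number field. Every $\Gamma_K$-invariant element of $\varprojlim_N I/I^N$ is the image of an element of $\A_K^\times$.
\end{lem}

\pfbegin
For a number field $D$ let $U_D\subset\A_D^\times$ be the product of the unit groups at the finite places, and let $U=\bigcup_DU_D$. Every idele lies in $UI_S$ for some finite $S$. So by lemma \ref{div} the given element is represented modulo $I^{n!}$ by some $x_n\in U$. As $U\cap I^N=U^N$, we can choose finite Galois extensions $D_1\subset D_2\subset\cdots$ of $K$ such that $D_n$ contains the $n!$-th roots of unity and
\[ x_n\in U_{D_n},\qquad x_n/x_{n-1}\in U_{D_n}^{(n-1)!},\qquad {}^\sigma x_n/x_n\in U_{D_n}^{n!}\ \text{ for all }\sigma\in\Gamma_K. \]
For $D\supset K$ we have $U_D=\prod_{v,\ell}U_D(v,\ell)$. Here $v$ runs over the finite places of $K$, $\ell$ runs over the rational primes, and $U_D(v,\ell)$ is the pro-$\ell$ part of $\prod_{u|v}\cO_{D,u}^\times$. We will construct the required idele $y\in U_K$ one factor at a time.

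Call $n$ {\em good} for $(v,\ell)$ if the local degree of $D_n/K$ at $v$ is prime to $\ell$. If $n$ is good, then so is every smaller index. For good $n$ the module $U_{D_n}(v,\ell)$ is induced from a pro-$\ell$ module for a group of order prime to $\ell$. Averaging over that group shows that, for every $N$,
\[ U_K(v,\ell)/U_K(v,\ell)^N\stackrel{\sim}{\lra}\left(U_{D_n}(v,\ell)/U_{D_n}(v,\ell)^N\right)^{\Gal(D_n/K)}. \]
By surjectivity, the elements of $U_K(v,\ell)$ that are congruent to $x_n(v,\ell)$ modulo $U_{D_n}(v,\ell)^{n!}$ form a non-empty compact set. By injectivity, these sets decrease as $n$ runs over the good indices. Choose $y(v,\ell)$ in their intersection, taking $y(v,\ell)=1$ if no index is good. This defines $y\in U_K$.

Fix $n$ and put $c=y/x_n\in U_{D_n}$. We must show that $c\in I^{n!}$. If $n$ is good for $(v,\ell)$, or if $\ell>n$, then $c(v,\ell)$ is an $n!$-th power in $U_{D_n}(v,\ell)$. The point is to treat all the other factors with a single finite extension.

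For a prime $\ell\le n$ let $Z_\ell$ be the compact set of those $g\in\Gamma_K$ whose image in $\Gal(D_n/K)$ has order divisible by $\ell$. As $K$ is totally imaginary, $\Gamma_K$ is torsion free. So for $g\in Z_\ell$ the pro-$\ell$ part of $\overline{\langle g\rangle}$ is $\Z_\ell$, and the order of $g$ in finite quotients of $\Gamma_K$ is divisible by arbitrarily high powers of $\ell$. By compactness there is a finite Galois extension $D'/K$ containing $D_n$ with the following property: for every $\ell\le n$ and every $g\in Z_\ell$, the order of $g$ in $\Gal(D'/K)$ is divisible by the $\ell$-part of $n!\,[D_n:K]$.

Now suppose that $v\nmid n!$ is unramified in $D'$, that $\ell\le n$, and that $n$ is not good for $(v,\ell)$. Let $\ell^a$ be the $\ell$-part of $n!$, and let $u'|u|v$ be places of $D'\supset D_n\supset K$. Taking $g$ to be a Frobenius element, we see that $\ell^a$ divides $[D'_{u'}:D_{n,u}]$. Since $\mu_{\ell^a}\subset D_n$ and $v\nmid\ell$, every unit of $D_{n,u}$ has an $\ell^a$-th root in the unramified extension of degree $\ell^a$, and hence in $D'_{u'}$. Thus $c(v,\ell)$ is an $n!$-th power in $U_{D'}(v,\ell)$.

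We conclude that $c$ is the product of an element of $U_{D'}^{n!}$ and an idele supported at finitely many places. The latter lies in $I^{n!}$ by lemma \ref{div}.
\pfend

\begin{lem}\label{tors}
Let $S$ be a finite set of finite places of a number field $K$, all prime to $N$, and put $U_S=\prod_{v\in S}\cO_{K,v}^\times$. Every element of $C_K/K_S^\times$ that is killed by $N$ has a lift $x\in C_K$ with $x^N\in U_S$.

Consequently, suppose that a finite group $H$ acts on $K$ preserving $S$, and that $f\in Z^1(H,C_K/K_S^\times)$ satisfies $f^N=1$. Then the coboundary of $f$ in $H^2(H,K_S^\times)$ comes from $H^2(H,U_S)$.
\end{lem}

\pfbegin
Lift the element to an idele $x$, so that $x^N=y\gamma$ with $y\in K_S^\times$ and $\gamma\in K^\times$. Then $\gamma$ is an $N$-th power at every place outside $S$. So almost all places split in $K(\mu_N,\gamma^{1/N})/K(\mu_N)$, and this extension is trivial. As $K(\mu_N)/K$ is unramified at $S$, the valuations of $\gamma$ at $S$ are divisible by $N$, and hence so are those of $y$. Multiplying $x$ by an element of $K_S^\times$ we can therefore make $y$ a unit.

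For the second assertion, lift the values of $f$ in this way to get a cochain $\tilde f$. Then $d\tilde f$ takes values in $K_S^\times$ and its $N$-th power takes values in $U_S$. So $d\tilde f$ takes values in $U_S$.
\pfend

\section{Some extensions of the absolute Galois group}

\subsection{Reduction to a $1$-cocycle}

Let $X=\varinjlim\Z[V_E]$ and $X^0=\varinjlim\Z[V_E]_0$ be the character groups of $T_2$ and $T_3$. The transition maps are injective, and we treat them as inclusions.

\begin{lem}\label{chars}
If $v$ is a finite place of $F$, then $\Q v\subset X$ and $X=X^0\oplus\Q v$. As an abelian group, $X^0$ is the direct sum of a $\Q$-vector space and a free group.
\end{lem}

\pfbegin
Write $X=X_f\oplus X_\infty$, separating the finite from the infinite places. The local degrees at a finite place become divisible by every integer, so $X_f$ is a $\Q$-vector space. Once $E$ is totally imaginary, the transition maps at infinity are $w\mapsto\sum_{u|w}u$. These have free cokernel, so $X_\infty$ is free.

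The group $X^0$ is the kernel of the map $X\ra\Q$ that sends each $w\in V_E$ to $1/[E:F]$. This gives the first assertion. The projection $X^0\ra X_\infty$ has free image, and its kernel is a $\Q$-vector space. This gives the second.
\pfend

Put $Q_\lambda=J_\lambda/L_\lambda M_\lambda$ and $Q=\varprojlim Q_\lambda$.

\begin{lem}\label{lift}
\begin{enumerate}
\item $L_\lambda\cap M_\lambda=\{1\}$, and $H^1(\Gamma,-)$ vanishes on $J_\lambda$, $L_\lambda$ and $M_\lambda$.
\item Multiplication identifies $L\times M$ topologically with the kernel of $J\ra Q$. Every continuous map from a profinite set to $Q$ lifts continuously to $J$.
\end{enumerate}
\end{lem}

\pfbegin
The first part is proved as in \cite{st}. If $x\in L_\lambda\cap M_\lambda$ and $w\ne w'$, then $x_w/x_{w'}\in\barF^\times\cap I_S=\{1\}$. So $x_w\in I_w\cap I_{w'}=\{1\}$. The vanishing follows from Shapiro's lemma and the exact sequence
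\begin{equation}\label{mseq}
1\lra T_{2,\lambda}(\barF)\lra M_\lambda\lra C\lra 1.
\end{equation}
The assertion about the kernel follows on taking limits.

The map $J_\lambda\ra T_{3,\lambda}(\barA)$ is onto, and $M_\lambda$ is the preimage of $T_{3,\lambda}(\barF)$. So we have exact sequences
\begin{equation}\label{t3seq}
1\lra L_\lambda\times T_{3,\lambda}(\barF)\lra T_{3,\lambda}(\barA)\lra Q_\lambda\lra1.
\end{equation}
The transition maps on the left are surjective, because $I_w$ and $\barF^\times$ are divisible. By induction along a cofinal sequence of levels, a compatible family of locally constant maps to the $Q_\lambda$ therefore lifts to a compatible family of locally constant maps to the $T_{3,\lambda}(\barA)$. Finally $T_2\ra T_3$ has a section, by lemma \ref{chars}.
\pfend

The classes $[\alpha^\loc_\lambda]$ and $[\alpha^\glob_\lambda]$ agree in $H^2(\Gamma,J_\lambda)$, and $H^1(\Gamma,J_\lambda)=0$. So there is a unique class $c_\lambda\in H^1(\Gamma,Q_\lambda)$ with coboundary $([\alpha^\loc_\lambda],[\alpha^\glob_\lambda]^{-1})$. For $\ga\in\cH(\barF/F)$ we write $\bbeta_\ga:\Gamma\ra Q$ for the reduction of $\beta$. In the same way an element $\ga_E\in\cH(E/F)$ gives, for every $S$, a cocycle $\bbeta_{\ga_E}:\Gamma\ra Q_{E,S}$. This lies in the class $c_{E,S}$ and is trivial on $\Gamma_E$.

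\begin{cor}\label{cocyc}
The group $\cB(\barF/F)$ acts freely on $\cZ(\barF/F)$. The map $\ga\mapsto\bbeta_\ga$ is a bijection from $\cH(\barF/F)$ to the set of continuous cocycles $\Gamma\ra Q$ that represent $c_\lambda$ at every level.
\end{cor}

\pfbegin
Given such a cocycle, lift it to a continuous map $\beta:\Gamma\ra J$. Then $d\beta$ factors uniquely as $\alpha^\loc/\alpha^\glob$, and the factors are continuous cocycles in the right classes. Two lifts differ by a unique element of $\cB(\barF/F)$.
\pfend

We can now prove part (2) of theorem \ref{thmA}. An automorphism of (\ref{diag}) is given by a $1$-cocycle valued in $M$ and a $1$-cocycle valued in $L$ that agree in $J$. Both are trivial, as $L\cap M=\{1\}$. An element of $\cB(\barF/F)$ carrying one triple to another gives an isomorphism of diagrams, namely $e^?(\sigma)\mapsto\gamma^?(\sigma)e^?(\sigma)$ for $?=\glob,\loc$.

Part (4) is also easy. The fields $E\supset K$ that are Galois over $F$ are cofinal, so $J$, $L$ and $M$ are the same for $K$ as for $F$. The local and global canonical classes of class field theory restrict to canonical classes. By the characterization in section \ref{finite}, so do $[\alpha^\loc]$ and $[\alpha^\glob]$.

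\subsection{Existence}

By a {\em tower} we mean a sequence $(E_n,\ga_n,t_n)_{n\ge1}$ of the following kind. The fields $E_n$ increase and exhaust $\barF$, and $\ga_n\in\cH(E_n/F)$ and $t_n\in T_{2,E_n}(\A_{E_{n+1}})$ satisfy
\[ \eta_*\ga_{n+1}={}^{t_n}\infl\ga_n. \]
Towers exist, by transitivity at finite level.

\begin{lem}\label{exist}
For every tower there are elements $s_n\in T_{3,E_n}(\barA)$ such that, for all $n$,
\begin{equation}\label{sn}
s_n=t_n\,\eta(s_{n+1})\quad\text{in }T_{3,E_n}(\barA).
\end{equation}
\end{lem}

\pfbegin
Put $X_n^0=\Z[V_{E_n}]_0$, so that $T_{3,E_n}(\barA)=\Hom(X_n^0,I)$. Let $Y$ be the direct limit of the groups $I\times X_n^0$ under the maps $(a,\chi)\mapsto(a\,\chi(t_n)^{-1},\chi)$. It is an extension of abelian groups
\[ 1\lra I\lra Y\lra X^0\lra0. \]
The maps $\chi\mapsto(\chi(s_n),\chi)$ fit together to give a splitting exactly when (\ref{sn}) holds. So we must show that the extension splits. By lemma \ref{chars} it is enough to split it over each line $\Q\chi\subset X^0$.

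Suppose that $\chi\in X^0_m$ and that $\chi$ is supported above the finite set $S\subset V_F$. For $n\ge m$ put $x_n=\prod_{m\le k<n}\chi(t_k)\in I$. Fix $N$. For large $k$ we have $\chi/N\in X_k^0$, and then $\chi(t_k)\in I^N$. So the sequence $(x_n)$ converges to an element $x\in\varprojlim_N I/I^N$.

We claim that $\Gamma_{E_m}$ fixes $x$. For $n\ge m$ the character $\chi$ induces a $\Gamma_{E_m}$-equivariant map $Q_{E_n,S}\ra I/\barF^\times I_S$. (We may assume that $\#S\ge2$.) Let $\sigma\in\Gamma_{E_m}$. Then $\bbeta_{\ga_m}(\sigma)=1$, so the definition of a tower gives
\[ \chi(\bbeta_{\ga_n}(\sigma))=x_n/{}^\sigma x_n\quad\text{in }I/\barF^\times I_S. \]
For large $n$ the left hand side is the $N$-th power of $(\chi/N)(\bbeta_{\ga_n}(\sigma))$. As $\barF^\times I_S$ is divisible, we get $x_n/{}^\sigma x_n\in I^N$. This proves the claim.

Apply lemma \ref{key} to a totally imaginary finite extension of $E_m$. It shows that $x$ is the image of some $a\in I$. Let $y\in Y$ be the image of $(a,\chi)\in I\times X^0_m$. At stage $n$ this element is $(a/x_n,\chi)$, so $y$ is divisible by every $N$.

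The torsion subgroup of $Y$ is that of $I$. It is divisible by lemma \ref{div}, so it has a torsion free complement $Y'$. The component of $y$ in $Y'$ is again divisible by every $N$, and it maps to $\chi$. It therefore lies in a copy of $\Q$ inside $Y'$ that maps isomorphically to $\Q\chi$.
\pfend

With $s_n$ as in the lemma, we have
\[ \eta({}^{s_{n+1}}\bbeta_{\ga_{n+1}})={}^{t_n\eta(s_{n+1})}\bbeta_{\ga_n}={}^{s_n}\bbeta_{\ga_n} \]
in $Q_{E_n,S}$, for every $S$. So the cocycles ${}^{s_n}\bbeta_{\ga_n}$ define a continuous cocycle $\Gamma\ra Q$ that represents every $c_\lambda$. By corollary \ref{cocyc}, the set $\cH(\barF/F)$ is non-empty.

\subsection{Transitivity and stabilizers}\label{trans}

For each $v\in V_F$ choose a place $u=u(v)$ of $\barF$ above it, and let $E^u\subset E$ be the decomposition field of $u$. For a level $\lambda=(E,S)$ put
\[ P_\lambda=J_\lambda^\Gamma/L_\lambda^\Gamma\,T_{2,\lambda}(F)=\prod_{v\in S}C_{E^u}/(E^u)_u^\times,\qquad P=\varprojlim_\lambda P_\lambda. \]
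For any place $w$ of a number field $K$, the subgroup $K_w^\times\subset C_K$ is closed and cocompact. (The absolute value is proper on $K_w^\times$, with cocompact image in $\R_{>0}$, and its kernel on $C_K$ is compact.) So the $P_\lambda$ are compact Hausdorff groups. The transition maps come from morphisms of tori over $F$, so they are continuous. Lemma \ref{lift} and (\ref{mseq}) give exact sequences
\begin{equation}\label{pseq}
1\lra C_F\lra P_\lambda\lra Q_\lambda^\Gamma\lra1,
\end{equation}
in which $\eta_{D/E}$ acts on $C_F$ as the $[D:E]$-th power.

\begin{lem}\label{transitive}
The group $T_2(\barA)$ acts transitively on $\cH(\barF/F)$.
\end{lem}

\pfbegin
Let $\ga,\ga'\in\cH(\barF/F)$, and let $(\lambda_n)$ be an increasing cofinal sequence of levels. Choose $q_n\in Q_{\lambda_n}$ with $\bbeta_{\ga'}={}^{q_n}\bbeta_\ga$ at level $\lambda_n$. Then $\eta(q_{n+1})/q_n$ is fixed by $\Gamma$, so it lifts to some $r_n\in P_{\lambda_n}$.

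Any finite number of the equations $p_n=r_n\eta(p_{n+1})$ can be solved with $p_n\in P_{\lambda_n}$. By compactness they can all be solved at once. The elements $q_np_n\in Q_{\lambda_n}$ are then compatible, and so define an element of $Q$. By lemma \ref{lift} it lifts to some $t\in T_2(\barA)$, and then $\ga'={}^t\ga$.
\pfend

This completes the proof of part (1) of theorem \ref{thmA}. If $(s_n)$ satisfies (\ref{sn}) and $t\in T_2(\barA)$, then so does $(s_nt)$. Hence we also obtain the following.

\begin{cor}\label{every}
For every tower and every $\ga\in\cH(\barF/F)$ there is a solution $(s_n)$ of (\ref{sn}) such that $\bbeta_\ga={}^{s_n}\bbeta_{\ga_n}$ in $Q_{E_n,S}$ for all $n$ and $S$.
\end{cor}

By corollary \ref{cocyc}, the stabilizer of $\ga$ is the preimage of $Q^\Gamma$ in $J$. So part (3) of theorem \ref{thmA} follows from the next lemma.

\begin{lem}
We have $Q^\Gamma\cong P/\Hom(\Q,C_F)$, and $P$ is connected.
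\end{lem}

\pfbegin
The group $C_F$ is the product of $\R_{>0}$ and a compact group. So the left hand terms of (\ref{pseq}) have limit $\Hom(\Q,C_F)$ and trivial $\varprojlim^1$. This gives the first assertion.

For the second we must show that the character group of $P$ is torsion free. It suffices to show that a continuous character $\psi$ of finite order of $C_{E^u}/(E^u)_u^\times$ becomes trivial on $C_{D^u}$ for some $D\supset E$. By class field theory $\psi$ corresponds to a character of $\Gamma_{E^u}=\Gamma_E\Gamma_u$ that is trivial on $\Gamma_u$. For large $D$ this character is trivial on $\Gamma_D\Gamma_u=\Gamma_{D^u}$, so $\psi\circ N_{D^u/E^u}=1$. On the other hand the transition map $C_{D^u}\ra C_{E^u}$ is
\[ x\longmapsto\prod_{h\in\Gal(D/E)/\Gal(D_u/E_u)}({}^hx)^{[D_u:E_u]}=N_{D^u/E^u}(x)^{[D_u:E_u]}. \]
The lemma follows.
\pfend

\section{Kottwitz cohomology: the absolute case}

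In this section we prove theorem \ref{thmB}. Replacing $\beta$ by ${}^t\beta$ does not change $\cE_3$ or $\cE^\loc$, and this defines $z_t$. Put $\nu=\nu_\phi$ and $x_\sigma=\phi(e^\glob(\sigma))$. The cocycle relation gives $x_\sigma\,{}^\sigma\nu\,x_\sigma^{-1}=\nu$, and so
\begin{equation}\label{twist}
\nu(({}^t\beta)(\sigma))\,x_\sigma=\nu(t)\cdot\nu(\beta(\sigma))\,x_\sigma\cdot{}^\sigma(\nu(t))^{-1}.
\end{equation}
This is the formula for $\loc_{{}^t\ga}\circ z_t$.

For the rest, let $(\cE^?,A_E)$ stand for $(\cE_3,E)$ or $(\cE^\loc,\A_E)$. Given a tower, section 7 of \cite{st} attaches to each $t_n$ a map
\[ \infl_{t_n}:Z^1_\alg(\cE^?(E_n/F)_{\ga_n},G(A_{E_n}))\lra Z^1_\alg(\cE^?(E_{n+1}/F)_{\ga_{n+1}},G(A_{E_{n+1}})). \]
The sets $B(F,G)$ and $B^\loc(F,G)$ are the direct limits of the corresponding cohomology sets, and the localization map between them is induced by the $\loc_{\ga_n}$. So it suffices to prove the following.

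\begin{lem}
Choose $(s_n)$ as in corollary \ref{every}. There are equivariant maps $p_n^*$ that induce a bijection
\[ \varinjlim_n Z^1_\alg(\cE^?(E_n/F)_{\ga_n},G(A_{E_n}))\stackrel{\sim}{\lra}Z^1_\alg(\cE^?_\ga,G(A_\barF)) \]
and satisfy $\loc_\ga(p_n^*\phi)={}^{\nu_\phi(s_n)}p_n^*(\loc_{\ga_n}\phi)$.
\end{lem}

\pfbegin
Choose triples in $\ga$ and $\ga_n$, with cochains $\beta$ and $\beta_n$. Pull $\cE^?(E_n/F)_{\ga_n}$ back to $\Gamma$ and push it out to $T_{3,E_n}(\barF)$ or to $\prod_{w\in V_{E_n}}I_w$, according to the case. Call the result $\cE^?_n$.

Consider two continuous cochains $\Gamma\ra T_{3,E_n}(\barA)$ that agree in every $Q_{E_n,S}$. By (\ref{t3seq}) they differ by a unique pair of continuous maps $\gamma^\glob:\Gamma\ra T_{3,E_n}(\barF)$ and $\gamma^\loc:\Gamma\ra\prod_wI_w$. The pair carrying $\eta\beta_{n+1}$ to ${}^{t_n}\beta_n$ defines a homomorphism $\cE^?_{n+1}\ra\cE^?_n$, and by definition $\infl_{t_n}$ is pullback along it. The pair carrying the image of $\beta$ to ${}^{s_n}\beta_n$ defines a homomorphism $p_n:\cE^?_\ga\ra\cE^?_n$. By uniqueness and (\ref{sn}), these homomorphisms are compatible.

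Each $p_n$ is surjective, because $\barF^\times$ and the $I_w$ are divisible. So pullback along $p_n$ is injective. An algebraic cocycle on $\cE^?_\ga$ is trivial on $\ker p_n$ for large $n$, and so it comes from $\cE^?_n$. It is given by a finite amount of algebraic data together with a locally constant function on $\Gamma$. So for some $m\ge n$ all these data are defined over $E_m$ and the function factors through $\Gal(E_m/F)$. Its pullback to $\cE^?_m$ then comes from $\cE^?(E_m/F)_{\ga_m}$. This proves bijectivity. The last assertion is (\ref{twist}) with $t=s_n$.
\pfend

\section{Special elements}

In this section we prove theorem \ref{thmC}, keeping the notation of section \ref{sumb}.

\subsection{Construction}

Note that $\Omega_S(T)=X_*(T)\otimes C/I_S$. The homomorphisms ${}^g\xi_E$ and $\nu_\xi$ send $M$ into $T(\barF)$ and $L$ into $T(\barA_S)$. So they induce maps $Q\ra\Omega_S(T)$, which factor through $Q_\lambda$ for any level $\lambda=(E,S')$ with $S'\supset S$. Equation (\ref{star}) reads $b/{}^\sigma b=\nu_\xi(\bbeta_\ga(\sigma))$.

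This equation always has a solution. Suppose that $E$ splits $T$, choose $\ga_E\in\cH(E/F)$, and choose $q\in Q_\lambda$ with $\bbeta_\ga={}^q\bbeta_{\ga_E}$ at level $\lambda$. Following section 7.2 of \cite{st}, put
\begin{equation}\label{expl}
b_0=\prod_{g\in\Gal(E/F)}({}^g\xi_E)(\bbeta_{\ga_E}(g)).
\end{equation}
The cocycle relation gives
\[ {}^\sigma b_0=\prod_g({}^{\sigma g}\xi_E)\left(\bbeta_{\ga_E}(\sigma g)/\bbeta_{\ga_E}(\sigma)\right)=b_0/\nu_\xi(\bbeta_{\ga_E}(\sigma)). \]
So $b_0\nu_\xi(q)$ solves (\ref{star}).

\begin{lem}\label{uniq}
Fix $u,u'\in V_{\barF,S}$. There is exactly one way to attach to every pair $(T,\mu)$, with $\mu\in X_*(T)$, a solution $b(\mu;u,u')\in\bOmega_S(T)$ of (\ref{star}) for $\xi=\mu\otimes(u-u')$, in such a way that
\[ f(b(\mu;u,u'))=b(f\circ\mu;u,u') \]
for every morphism $f:T\ra T'$ of tori over $F$.
\end{lem}

\pfbegin
Let $R_E$ be the restriction of scalars of $\G_m$ from $E$ to $F$. It has a cocharacter $\mu_E$ whose $\Gal(E/F)$-conjugates form a basis of $X_*(R_E)$. If $E$ splits $T$, there is a unique $f:R_E\ra T$ with $f\circ\mu_E=\mu$. The norm $R_D\ra R_E$ sends $\mu_D$ to $\mu_E$. Let $B_E\subset\bOmega_S(R_E)$ be the set of solutions for $(R_E,\mu_E)$. Then a functorial family is the same thing as an element of $\varprojlim_EB_E$.

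Taking the coefficient of $\mu_E$ identifies $\Omega_S(R_E)^\Gamma$ with $(C/I_S)^{\Gamma_E}=C_E/E_S^\times$. Since $B_E$ is non-empty, it is a torsor under
\[ \Pi_E=\A_E^\times/\overline{E^\times(E_\infty^\times)^0E_S^\times}. \]
This is the Galois group of the maximal abelian extension of $E$ that splits completely above $S$. The map $B_D\ra B_E$ is compatible with the norm $\Pi_D\ra\Pi_E$. So the $B_E$ form an inverse system of non-empty compact Hausdorff spaces, and their limit is a torsor under $\varprojlim\Pi_E$.

The image of $\Pi_D$ in $\Pi_E$ is the image of $\Gamma_D$. Hence
\begin{equation}\label{univ}
\bigcap_{D\supset E}N_{D/E}\Pi_D=\{1\},
\end{equation}
and $\varprojlim\Pi_E$ is trivial.
\pfend

Apply functoriality to the two projections and to the multiplication map $T\times T\ra T$. This shows that $b(\mu;u,u')$ is a homomorphism in $\mu$. By uniqueness we have $b(\mu;u,u')\,b(\mu;u',u'')=b(\mu;u,u'')$. So there is a unique homomorphism $b_\ga$ sending $\mu\otimes(u-u')$ to $b(\mu;u,u')$. This proves the existence and uniqueness in theorem \ref{thmC}.

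The families $\xi\mapsto b_\ga({}^\sigma\xi)$ and $\xi\mapsto b_\ga(\xi)\nu_\xi(t)$ are functorial, and they satisfy (\ref{star}) for $\ga$ and ${}^t\ga$ respectively. So property (1) follows from uniqueness.

We turn to property (2). By (\ref{star}) there are unique $x_\sigma\in T(\barF)$ and $y_\sigma\in T(\barA_S)$ with
\[ \nu_\xi(\beta(\sigma))\,x_\sigma=y_\sigma\,b/{}^\sigma b, \]
and they are locally constant in $\sigma$. Applying $d$ gives $dx/\nu_\xi(\alpha^\glob)=dy/\nu_\xi(\alpha^\loc)$. Both sides lie in $T(\barF)\cap T(\barA_S)=\{1\}$. Thus $(\nu_\xi,x)$ and $(\nu_\xi,y)$ are the required cocycles $\phi$ and $\psi$.

Changing the lift $b$ changes $\phi$ by a coboundary. So $[\phi]$ is additive in $\xi$ and functorial in $T$, as is $\corr(\xi_E)$. To compare them we may therefore take $T=R_E$. Both classes restrict to $\nu_\xi$ on $T_3$, and $H^1(F,R_E)=0$, so they are equal.

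\subsection{The reciprocity law}

We prove property (3). By functoriality we may take $(T,\mu)=(R_E,\mu_E)$. Put $\xi=\mu_E\otimes(u-\sigma u)$. Then $\nu_\xi=1$, so $b_\ga(\xi)\in\Pi_E$, and we must show that it is the image of $a$.

Let $D\supset E$, and let $(\alpha^\glob,\alpha^\loc,\beta_D)$ represent an element of $\cH(D/F)$. Formula (\ref{expl}) at level $D$ gives a solution of (\ref{star}) for $(R_D,\mu_D)$, which differs from $b(\mu_D;u,\sigma u)$ by an element of $\Pi_D$. Push both forward to $R_E$ and take the coefficient of $\mu_E$. As $\nu_\xi(q)=1$, we get
\[ b_\ga(\xi)\equiv\prod_{h\in\Gal(D/E)}\frac{\beta_D(h)_{hu}}{\beta_D(h)_{h\sigma u}}=\prod_{h\in\Gal(D/E)}\left(\frac{\beta_D(h\sigma)}{\beta_D(h)}\right)_{h\sigma u}\pmod{N_{D/E}\Pi_D}. \]
The products are computed in $C_D/D_S^\times$. Now
\[ \beta_D(h\sigma)/\beta_D(h)={}^h\beta_D(\sigma)\,\alpha^\glob(h,\sigma)/\alpha^\loc(h,\sigma). \]
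The components of $\alpha^\loc$ above $S$ lie in $D_S^\times$. The components of $\alpha^\glob$ have a common image $\alpha$ in $C_D$, and its restriction to $\Gal(D/E)$ represents the canonical class. So the product equals
\[ N_{D/E}(\beta_D(\sigma)_{\sigma u})\prod_{h\in\Gal(D/E)}\alpha(h,\sigma). \]
By (\ref{nak}) this is congruent to $a$ modulo $N_{D/E}C_D$. As $D$ was arbitrary, (\ref{univ}) completes the proof.

\subsection{Relationship with rigidification data}

It remains to prove property (4). We use the following facts from section 8 of \cite{st}, rewritten in our notation with $\xi={}^{\rho^{-1}}\mu\otimes(u(\rho)-u(\tau\rho))$.
\begin{enumerate}
\item[(a)] There are sets $\cH(E/F)^+_D$, with transitive actions of $T_{2,E}(\A_D)$, that map equivariantly onto $\cH(E/F)_D$. The maps $\infl$ and $\eta_*$ lift to them.
\item[(b)] For $\ga_E^+\in\cH(E/F)^+$ the element $\barb_{\ga_E^+,v,\mu,\tau}$ is functorial in pairs $(T,\mu)$ with $T$ split by $E$. By its definition it is represented by the product of (\ref{expl}) and an element of $T(\A_F)$.
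\item[(c)] If $\eta_{D/E,*}\ga_D^+={}^t\infl_{D/E}\ga_E^+$ and $E$ splits $T$, then $\barb_{\ga_D^+,v,\mu,\tau}=\barb_{\ga_E^+,v,\mu,\tau}\,\nu_\xi(t)$.
\end{enumerate}

By (a) there is a tower with $E_1=E$, together with lifts $\ga_n^+$ of the $\ga_n$, such that $\ga_1^+=\ga_E^+$ and $\eta_*\ga^+_{n+1}={}^{t_n}\infl\ga_n^+$. Choose $(s_n)$ as in corollary \ref{every}, and fix $v$, $\tau$ and $\rho$. For any torus $T$ and any $n$ such that $E_n$ splits $T$, consider
\[ \barb_{\ga_n^+,v,\mu,\tau}\,\nu_\xi(s_n)\in\bOmega_{\{v\}}(T). \]
By (c) and (\ref{sn}) this does not depend on $n$. By (b) it is functorial in $(T,\mu)$ and solves (\ref{star}). So it equals $b_\ga(\xi)$, by lemma \ref{uniq}. Thus $s=s_1$ has the required property, and theorem \ref{thmC} is proved.

\section{The Galois action}

In this section we prove theorem \ref{thmD}. An element $\sigma$ of the Galois group acts on a cochain by acting on its values and conjugating its arguments. This action is trivial on cohomology, so it preserves the sets of triples. It induces actions on $\cH(E/F)_D$ and on $\cH(\barF/F)$, and these commute with $\eta_*$.

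For $\ga\in\cH(E/F)_D$ let $\bbeta_\ga$ be the reduction of $\beta$ modulo $\cE^\loc(E/F)^0_D\,\cE^\glob(E/F)^0_D$. It is a cocycle, and it depends only on $\ga$. In both the finite and the absolute case we have
\[ {}^\sigma\bbeta_\ga(\sigma^{-1}\tau\sigma)=\bbeta_\ga(\tau)\cdot{}^\tau\bbeta_\ga(\sigma)/\bbeta_\ga(\sigma). \]
So if $\sigma$ fixes $\ga$, then $\bbeta_\ga(\sigma)$ is Galois invariant. In particular, {\em on any subgroup that fixes $\ga$ the cocycle $\bbeta_\ga$ is a homomorphism.}

\subsection{Finite extensions}

Let $\ga$ and $\sigma$ be as in part (1). Let $H=\langle\sigma\rangle$ have order $m$, and let $n$ be the order of $\sigma|_E$. By Chebotarev's theorem there are places $u$ and $u'$ of $D$ with decomposition group $H$, lying above distinct finite places $v$ and $v'$ of $F$ that are unramified in $D$ and prime to $m$. Put $S=\{v,v'\}$. The local degrees of $E/F$ at $v$ and $v'$ are both $n$, so
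\[ \chi=\sum_{w|v}w-\sum_{w|v'}w\in\Z[V_E]_0 \]
is Galois invariant and $n\chi=v-v'$ in $X$.

Consider the cocycle $f=\chi\circ\bbeta_\ga|_H:H\ra C_D/D_S^\times$. Its $n$-th power is the composite of $v-v'$ with the cocycle of $\eta_{E/F,*}\ga$. As $H$ fixes $\eta_{E/F,*}\ga$, we see that $f^n$ is a homomorphism, and so $f^{nm}=1$. By lemma \ref{tors}, the image in $H^2(H,D_u^\times)$ of the coboundary of $f$ comes from $H^2(H,\cO_{D,u}^\times)$. This group vanishes, because $D_u/F_v$ is unramified.

On the other hand $\chi\circ\alpha^\glob$ takes values in $D^\times$. So the coboundary of $f$ is the class of $\chi\circ\alpha^\loc$, and its image in $H^2(H,D_u^\times)$ has order $n$. Hence $n=1$, which proves part (1).

For part (2), note that $\Gal(D/B)$ fixes every class inflated from an intermediate Galois extension $B/F$. If $\eta_{D/E,*}\ga_D=\infl_{D/E}\ga_E$, then $\Gal(D/E)$ fixes $\eta_{D/F,*}\ga_D$, so it is trivial by part (1).

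Similarly, suppose given an element of $\varprojlim_E\varinjlim_D\cH(E/F)_D$. Its component at $F$ comes from $\cH(F/F)_B$ for some $B$. Choose $E\not\subset B$. For large $D$, the component at $E$ is represented by some $\ga\in\cH(E/F)_D$ such that $\eta_{E/F,*}\ga$ is inflated from $B$. By part (1) the group $\Gal(D/B)$ acts trivially on $E$, which is a contradiction.

\subsection{The algebraic closure}

Suppose that $\ga\in\cH(\barF/F)$ is fixed by $\Gamma_K$, with $K/F$ finite. Choose distinct finite places $v$ and $v'$ of $F$ that are prime to $3$ and split completely in $K$, and put $S=\{v,v'\}$. Let $u$ be a place of $\barF$ above $v$, so that $\Gamma_u\subset\Gamma_K$. Let $q$ be the order of the residue field at $v$, and choose $k$ with $3^k\nmid q-1$.

The character $\chi=(v-v')/3^k\in X^0$ is $\Gamma$-invariant. So $f=\chi\circ\bbeta_\ga|_{\Gamma_K}$ is a homomorphism to $(C/I_S)^\Gamma=C_F/F_S^\times$, with finite image. Its coboundary is the class of $\chi\circ\alpha^\loc$. For large $E$, the image of this class in $H^2(\Gamma_u,\barF_u^\times)$ is $[E_u:F_v]/3^k$ times the canonical class of $E_u/F_v$. So it has order $3^k$.

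Replace $f$ by a power prime to $3$ whose image $H$ is a $3$-group. The resulting local class still has order $3^k$. Now apply lemma \ref{tors} to the inclusion $H\into C_F/F_S^\times$, with $H$ acting trivially on $F$. It shows that the local class comes from $H^2(H,\cO_{F,v}^\times)$. As $v\nmid3$, this group is killed by $q-1$. This contradicts the choice of $k$, and completes the proof of theorem \ref{thmD}.

\end{document}
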